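\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Unconditional well-posedness of periodic generalized KdV in $H^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $u_t+u_{xxx}+\partial_xF(u)=0$ is unconditionally locally well-posed in $H^{1/2}(\T)$: there is a local solution for every datum, and it is the only distributional solution in $L^\infty_tH^{1/2}_x$. The function $F$ may be any polynomial or, more generally, any $C^9$ function whose derivatives grow more slowly than $e^{\epsilon y^2}$ for every $\epsilon>0$. For polynomials of degree at least four, this extends unconditional uniqueness from $s>\frac12$ to the endpoint of the existence theory. The proof combines a nonlinear estimate that has a gain between separated frequencies with an induction on frequency dependent time scales.
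\end{abstract}

\maketitle

\section{introduction and main results}

The subject of this paper is the Cauchy problem
\begin{equation}\label{gkdv}
\begin{cases}
u_t+u_{xxx}+\partial_xF(u)=0, & (t,x)\in[0,T]\times\T,\\
u(0,x)=u_0(x), & x\in\T,
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$ and $u$, $F$ are real valued. For $N\in\{2,4,8,\dots\}$ let $P_N$ be the projection onto the Fourier modes $N/2<|n|\le N$, and let $P_1$ be the projection onto $|n|\le1$. The data lie in $H^{1/2}(\T)$, on which we use the norm
\[
\|f\|_{H^{1/2}}^2\coloneqq\sum_N N\|P_Nf\|_{L^2}^2 .
\]
A continuous function $G$ on $\R$ has \emph{subgaussian growth} if $e^{-\epsilon y^2}G(y)$ is bounded for every $\epsilon>0$. Our standing assumption is
\begin{equation}\label{hyp}
F\in C^9(\R)\quad\text{and}\quad F^{(9)}\text{ has subgaussian growth.}
\end{equation}
The lower derivatives of $F$ then have subgaussian growth too. Examples are all polynomials, $e^y$, $\sin y$, and $|y|^p$ with $p>9$.

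The low regularity theory of \eqref{gkdv} starts with Bourgain \cite{B}, who treated KdV in $L^2(\T)$ and modified KdV in $H^{1/2}(\T)$. For higher powers, Staffilani \cite{S} reached $H^1(\T)$ by means of a gauge transformation. In \cite{CKSTT} Colliander, Keel, Staffilani, Takaoka and Tao proved local well-posedness in $H^s(\T)$, $s\ge\frac12$, for polynomial $F$, and showed that below $\frac12$ their analytic well-posedness theory breaks down. Hu and Li \cite{HL} treated non-polynomial $F$ for $s>\frac12$. All these results assert uniqueness only in an auxiliary Fourier restriction space.

Uniqueness without such a space is called \emph{unconditional}, a notion due to Kato \cite{K}. For KdV in $L^2$ it was proved by Zhou \cite{Z} on the line, and by Babin, Ilyin and Titi \cite{BIT} on the circle using differentiation by parts. With the same technique Kwon and Oh \cite{KO} obtained it for modified KdV in $H^{1/2}(\T)$, and this was lowered to $H^{1/3}(\T)$ in \cite{MPV}. For general entire $F$, Molinet and Tanaka proved unconditional well-posedness for $s\ge\frac23$ in \cite{MT1} and for $s>\frac12$ in \cite{MT2}. At much lower regularity, non-unique solutions in a generalized sense were constructed in \cite{GMPR}. To our knowledge, it has remained open whether the $H^{1/2}$ solutions of \cite{CKSTT} are unconditionally unique, for any polynomial of degree at least four. We show that they are.

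Two difficulties meet at $s=\frac12$. The solutions need not be bounded, and the resonant interaction of four comparable frequencies uses up all the available regularity. One therefore needs space-time bounds without loss for an arbitrary weak solution. The estimate that produces these bounds is superlinear in them, so they cannot be absorbed unless they are already known to hold. We get around this by measuring frequencies $N>H$ only on time intervals of length about $(H/N)^{5/4}$. The resulting quantity is finite for every weak solution, it at most triples when $H$ is doubled, and it obeys a bootstrap inequality that is uniform in $H$.

\begin{definition}\label{weak}
A weak solution on $[0,T]$ is a real valued $u\in L^\infty((0,T),H^{1/2}(\T))$ that satisfies the equation in \eqref{gkdv} in the sense of distributions.
\end{definition}

By Lemma \ref{comp} below, $F(u)\in L^\infty_tL^2_x$, so the Fourier coefficients of a weak solution are Lipschitz functions of time. We always take the corresponding representative, which is weakly continuous in $H^{1/2}$ on $[0,T]$. In particular $u(0)$ is defined. Our results are the following.

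\begin{theorem}[Local existence]\label{exist}
Assume \eqref{hyp}. For every $R>0$ there is $T>0$ such that, for each real $u_0$ with $\|u_0\|_{H^{1/2}}\le R$, problem \eqref{gkdv} has a solution $u\in C([0,T],H^{1/2}(\T))$. The map $u_0\mapsto u$ is continuous from this ball into $C([0,T],H^{1/2}(\T))$.
\end{theorem}

\begin{theorem}[Unconditional uniqueness]\label{unique}
Assume \eqref{hyp} and let $T>0$. Two weak solutions on $[0,T]$ with the same initial value are equal. Moreover, every weak solution belongs to $C([0,T],H^{1/2}(\T))$.
\end{theorem}

\begin{remark}
For polynomial $F$, Theorem \ref{exist} is due to \cite{CKSTT}. For other $F$ we know of no earlier existence result at $s=\frac12$. Theorem \ref{unique} also gives uniqueness in $L^\infty_tH^s_x$, $s>\frac12$, for every $F\in C^9$, with no analyticity or growth condition. Indeed, such solutions are bounded, so $F$ can be modified outside their range. We have not tried to optimize the number $9$.
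\end{remark}

\begin{remark}
The exponent $2$ in the growth condition cannot be increased. If $\eta>0$ and $\frac1{2+\eta}<\gamma<\frac12$, a function that equals $|\log|x||^\gamma$ near $0$ and is smooth elsewhere lies in $H^{1/2}(\T)$, but $\exp(|u|^{2+\eta})$ is not integrable.
\end{remark}

\begin{remark}
Sections \ref{sec:tri}--\ref{sec:gauge} follow the scheme of \cite{CKSTT}: a gauge transformation, a trilinear estimate obtained by counting divisors, and a reduction to the bilinear KdV estimate of \cite{B,KPV}. We give full proofs because we need non-polynomial $F$, a power of the length of the time interval, and a gain between separated frequencies. Spaces of bounded $2$-variation are used as in \cite{KT,HHK}. Frequency dependent time intervals are a familiar tool \cite{BGT,KT,IKT}, and short time estimates enter the uniqueness proofs of \cite{MT1,MT2}. The step that reaches the endpoint is Proposition \ref{reg}.
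\end{remark}

\subsection{Preliminaries}
The letters $N,K,M,B,H,\rho$ denote dyadic numbers $\ge1$. We write $P_{\le K}=\sum_{N\le K}P_N$ and $P_{<K}=P_{\le K}-P_K$. The mean of $f$ over $\T$ is $\fint f$, and $f^\circ\coloneqq f-\fint f$. Constants $C_A$ depend only on $F$ and $A$, and are nondecreasing in $A$. Fix an even $\chi\in C_c^\infty((-1,1))$ that equals $1$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{comp}
Let $G\in C^1(\R)$, with $G'$ of subgaussian growth, and let $z,z'$ be real with $H^{1/2}$ norm at most $A$. Then $\|G(z)\|_{L^r}\lesssim_{G,A,r}1$ for $r<\infty$, and
\begin{align}
\|G(z)-G(z')\|_{L^2}&\lesssim_{G,A}\|z-z'\|_{H^{1/2}},\label{c1}\\
\|P_NG(z)\|_{L^2}&\lesssim_{G,A}N^{-3/8},\label{c2}\\
\Big|\int_\T f\,g\,G(z)\,dx\Big|&\lesssim_{G,A}K^{-1/2}\|f\|_{L^4}\|g\|_{H^{1/2}}\qquad\text{if }f=P_Kf.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
The inequalities of Bernstein and Cauchy--Schwarz give $\|z\|_{L^r}\lesssim\sqrt r\,A$ for $r\ge2$. Hence $\int e^{\epsilon z^2}\lesssim1$ when $\epsilon A^2$ is small. This bounds $G(z)$ and $G'(z)$ in every $L^r$, and \eqref{c1} follows from the mean value theorem. It also gives \eqref{c2} and \eqref{c3} for $N=K=1$.

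Let $\Delta_hz=z(\cdot+h)-z$. We have $\|\Delta_hz\|_{L^2}\lesssim|h|^{1/2}A$ and, by Sobolev embedding, $\|\Delta_hz\|_{L^{8/3}}\lesssim|h|^{3/8}A$. By H\"older's inequality,
\[
\|\Delta_hG(z)\|_{L^2}\lesssim|h|^{3/8},\qquad
\|\Delta_h(gG(z))\|_{L^{4/3}}\lesssim|h|^{1/2}\|g\|_{H^{1/2}}.
\]
For $K\ge2$ the multiplier $\chi(n/2K)-\chi(2n/K)$ equals $1$ on the modes of $P_K$. Its kernel $k$ has mean zero and satisfies $\int|h|^\alpha|k(h)|\,dh\lesssim K^{-\alpha}$. Applying it to $G(z)$ and to $gG(z)$ gives \eqref{c2} and \eqref{c3}.
\end{proof}

Let $S(t)=e^{-t\partial_x^3}$. Throughout, $I$ is a compact time interval with $|I|\le1$. For $u:I\to L^2(\T)$ put $\tilde u(t)=S(-t)u(t)$ and
\begin{gather*}
[u]_I^2\coloneqq\sup_{t_0<\dots<t_m\text{ in }I}\ \sum_j\|\tilde u(t_j)-\tilde u(t_{j-1})\|_{L^2}^2,\\
\|u\|_{V(I)}\coloneqq\sup_{t\in I}\|u(t)\|_{L^2}+[u]_I,\qquad
\|u\|_{X(I)}^2\coloneqq\sum_NN\|P_Nu\|_{V(I)}^2 .
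\end{gather*}
The seminorm $[u]_I$ is monotone in $I$, and it is subadditive when $I$ is cut into closed subintervals. We denote by $\cB_A(I)$ the set of real valued $z$ such that
\begin{equation}\label{ball}
\|z\|_{X(I)}\le A,\qquad \|P_Nz(t)-P_Nz(t')\|_{L^2}\le AN^{5/2}|t-t'|\quad\text{for all }N\text{ and }t,t'\in I.
\end{equation}
This set is convex, and it is preserved when the blocks $P_Nz$ are multiplied by numbers in $[0,1]$. Its elements lie in $C(I,H^{1/2})$, because $\sum_NP_Nz$ converges uniformly in that norm.

For functions on $\R\times\T$, with Fourier variables $(\tau,n)$, we call $\tau-n^3$ the modulation. For $L>0$ let $Q_{<L}$ be the multiplier $\chi((\tau-n^3)/L)$, let $Q_{\ge L}=1-Q_{<L}$, and set
\[
\|f\|_Y\coloneqq\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^2_{t,x}}+\sup_{L>0}L^{1/2}\|Q_{\ge L}f\|_{L^2_{t,x}} .
\]
The operator $Q_{<L}$ acts on $\tilde f$ by convolution in time. So it is bounded on $L^q_tL^2_x$ and on $Y$, uniformly in $L$. If $f=\one_Iu$, splitting the time axis into arithmetic progressions of step $h$ shows that $\|\tilde f(\cdot+h)-\tilde f\|_{L^2_{t,x}}^2\lesssim|h|\,\|u\|_{V(I)}^2$. Therefore
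\begin{equation}\label{VY}
\|\one_Iu\|_Y\lesssim\|u\|_{V(I)} .
\end{equation}

Finally we recall Bourgain's estimate \cite{B}: if the modulation of $f$ is at most $L$ in absolute value, and $L\ge1$, then
\begin{equation}\label{bour}
\|f\|_{L^4_{t,x}}\lesssim L^{1/3}\|f\|_{L^2_{t,x}} .
\end{equation}
A general $f$ is a sum, over dyadic $L\ge 1$, of such pieces with $L^2$ norm $\lesssim\min(\|f\|_{L^2},L^{-1/2}\|f\|_Y)$. Thus $\|f\|_{L^4}\lesssim\|f\|_{L^2}^{1/3}\|f\|_Y^{2/3}$, and in particular
\begin{equation}\label{L4}
\|\one_Iu\|_{L^4_{t,x}}+\sup_{L>0}\|Q_{<L}(\one_Iu)\|_{L^4_{t,x}}\lesssim|I|^{1/6}\|u\|_{V(I)} .
\end{equation}

The rest of the paper is arranged as follows. Section \ref{sec:tri} contains the trilinear estimate. In Section \ref{sec:exp} we use it to bound the high modulation part of a composite function. Section \ref{sec:gauge} introduces the gauge and proves the main nonlinear estimate. Theorem \ref{exist} is proved in Section \ref{sec:exist} and Theorem \ref{unique} in Section \ref{sec:unique}.

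\section{a trilinear estimate}\label{sec:tri}

Estimating one factor in $L^\infty$ costs half a derivative, which is all that we have. The two lemmas of this section do slightly better. They are a version of the trilinear estimate in \cite{CKSTT}.

\begin{lemma}\label{free}
If $g_3=P_{\le M}g_3$, then
\[
\|S(t)g_1\,S(t)g_2\,S(t)g_3\|_{L^2([0,2\pi]\times\T)}\lesssim M^{1/8}\prod_{j=1}^3\|g_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Put $b_j=|\hat g_j|$. We must bound, in $\ell^2$ over $(\tau,n)\in\Z^2$, the sum of $b_1(n_1)b_2(n_2)b_3(n_3)$ over the triples with
\[
n_1+n_2+n_3=n,\qquad n_1^3+n_2^3+n_3^3=\tau,\qquad|n_3|\le M.
\]
Triples in which two entries add up to zero contribute $O(\prod\|b_j\|_{\ell^2})$ by Cauchy--Schwarz. For the others, $s\coloneqq n_1+n_2=n-n_3$ divides
\[
D\coloneqq n^3-\tau=3s(n_1+n_3)(n_2+n_3)\ne0,
\]
and $(\tau,n,s)$ determines at most two triples. Let $m=\max(|n|,M)$, so that $|s|\le2m$.

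\emph{Triples with $|n_1|,|n_2|\le m^3$.} Here $|D|\le24m^7$. Let $C_0$ be a large absolute constant. If $m\le C_0M^{28}$, the divisor bound \cite[Theorem 315]{HW} leaves $O(M^{1/4})$ values of $s$. If $m>C_0M^{28}$, then $m=|n|$, and the possible values of $s$ satisfy $|s|\ge m/2$ and differ from each other by at most $2M$. Eight distinct values would give
\[
24m^7\ge\operatorname{lcm}(s_1,\dots,s_8)\ge\frac{\prod_i|s_i|}{\prod_{i<j}\gcd(s_i,s_j)}\ge\frac{(m/2)^8}{(2M)^{28}},
\]
which is false for large $C_0$. So each $(\tau,n)$ has $O(M^{1/4})$ triples, and Cauchy--Schwarz gives the claimed bound.

\emph{Triples with $\max(|n_1|,|n_2|)>m^3$.} Here $|s|+|n_3|\lesssim\langle n_1\rangle^{1/3}$, where $\langle h\rangle=1+|h|$. Partition $\Z$ into intervals $J$ with $\#J\sim\langle h\rangle^{1/3}$ for all $h\in J$. If $n_1\in J$, then $-n_2$ lies in an enlarged interval $J^*$, and the $J^*$ have bounded overlap. Fix $J$ and $h\in J$. For $n_1\in J$,
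\[
\tau=3sn_1^2-3s^2n_1+s^3+n_3^3=3sh^2+O(\langle h\rangle^{5/3}).
\]
Together with $|s|\lesssim\langle h\rangle^{1/3}$, this leaves $O(1)$ values of $s$ for each $\tau$. The triples with $n_1\in J$ thus contribute $O(\|b_1\|_{\ell^2(J)}\|b_2\|_{\ell^2(-J^*)}\|b_3\|_{\ell^2})$. We sum over $J$ by the triangle inequality and Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{tri}
If $f_3=P_{\le M}f_3$, then $\|f_1f_2f_3\|_{L^2_{t,x}}\lesssim M^{3/8}\prod_{j=1}^3\|f_j\|_Y$.
\end{lemma}

\begin{proof}
Suppose first that $f_j$ has modulation at most $L_j\ge1$ in absolute value and that $\|f_j\|_{L^2}=1$. We claim that $\|f_1f_2f_3\|_{L^2}$ is bounded by a constant times each of
\begin{equation}\label{three}
M^{1/8}(L_1L_2L_3)^{1/2},\qquad M^{1/2}(L_1L_2)^{1/3}L_3^{1/2},\qquad M^{1/2}(L_1L_2)^{1/2}L_3^{1/3}.
\end{equation}

For the first bound, take a Schwartz function $\zeta$ with $|\zeta|\ge1$ on $[0,1]$ and with compactly supported Fourier transform. For $k\in\Z$ we can write
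\[
\zeta(t-k)f_j=\int e^{i\lambda t}S(t)g_{j,\lambda}\,d\lambda,\qquad\int\|g_{j,\lambda}\|_{L^2}\,d\lambda\lesssim L_j^{1/2}\|\zeta(t-k)f_j\|_{L^2}.
\]
Apply Lemma \ref{free} on $[k,k+1]$ and sum the squares over $k$.

The second bound follows from \eqref{bour} and $\|f_3\|_{L^\infty}\lesssim(ML_3)^{1/2}$. It implies the third when $L_3\le\max(L_1,L_2)$, so assume now that $L_3$ is the largest. The mean of $f_1f_2$ is $O((L_1L_2)^{1/2})$ in $L^\infty_t$, which is acceptable. For $(f_1f_2)^\circ f_3$ we apply Cauchy--Schwarz on the Fourier side, with output frequency $(\tau,n)$. There are $O(M)$ values of $n_3$. For each of them $s=n_1+n_2\ne0$ is fixed, and
\[
n_1^3+n_2^3=\tfrac14s^3+3s(n_1-\tfrac s2)^2
\]
lies in an interval of length $O(L_3)$. This leaves $O(L_3^{1/2})$ values of $n_1$. The variables $\tau_1,\tau_2$ range over a set of measure $O(L_1L_2)$. We obtain the bound $M^{1/2}(L_1L_2)^{1/2}L_3^{1/4}$, and the claim is proved.

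The geometric mean of the quantities \eqref{three} is $M^{3/8}(L_1L_2L_3)^{4/9}$. Since $\frac49<\frac12$, we can sum over the dyadic modulation pieces of general $f_j\in Y$.
\end{proof}

\section{expansion of a composite function}\label{sec:exp}

The next proposition says that a function of $z$ has, in a suitable sense, half a derivative in time. Its proof extracts the highest frequencies one at a time with the telescoping identity of Meyer \cite{M}. With $z^{K,\theta}\coloneqq P_{<K}z+\theta P_Kz$, this identity reads
\begin{equation}\label{tel}
G(z)=G(0)+\sum_K\int_0^1P_Kz\;G'(z^{K,\theta})\,d\theta .
\end{equation}

\begin{proposition}\label{prod}
Let $G\in\{F',F''\}$. Let $z\in\cB_A(I)$ and $g\in X(I)$ satisfy $z=P_{\le K}z$ and $g=P_{\le K}g$. Then $\one_I\,gG(z)=\sum_\rho W_\rho$, where $W_\rho$ vanishes for $t\notin I$, has spatial frequencies $|n|\le6\rho K$, and satisfies, for every $\Lambda>0$,
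\begin{equation}\label{Wrho}
\|W_\rho\|_{L^\infty_tL^2_x}+\Lambda^{1/2}\Big(\sum_M\|Q_{\ge\Lambda M}P_MW_\rho\|_{L^2_{t,x}}^2\Big)^{1/2}\le C_A\,\rho^{-5/4}\|g\|_{X(I)} .
\end{equation}
\end{proposition}

\begin{proof}
We normalize $\|g\|_{X(I)}=1$ and let implicit constants depend on $A$ and $F$. The sequence
\[
a_N\coloneqq N^{1/2}\|P_Nz\|_{V(I)}+N^{1/2}\|P_Ng\|_{V(I)}+\one_{N=1}
\]
satisfies $\|a\|_{\ell^2}\lesssim1$.

\emph{Step 1: the expansion.} Apply \eqref{tel} four times, each time to the composite function produced by the previous application. This writes $G(z)$ as a finite sum, averaged over $\theta\in[0,1]^4$ and with coefficients in $[0,1]$, of terms
\[
G^{(k)}(0)\,P_{K_1}z\cdots P_{K_k}z\quad(0\le k\le3)\qquad\text{and}\qquad P_{K_1}z\cdots P_{K_4}z\;G^{(4)}(z').
\]
Here $K\ge K_1\ge K_2\ge\dots$, and $z'=\sum_{N\le K_4}\lambda_NP_Nz$ with $\lambda_N\in[0,1]$. All bounds below are uniform in $\theta$, which we suppress. Decompose $g$ dyadically and multiply every block by $\one_I$. In the terms with $k\le3$, insert $4-k$ further factors $\one_I$, regarded as blocks of frequency $1$. After reordering, each term of $\one_IgG(z)$ has the form
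\[
f_1f_2f_3f_4f_5\,\Gamma,\qquad f_j=P_{N_j}f_j,\qquad K\ge N_1\ge\dots\ge N_5,
\]
and each tuple $(N_1,\dots,N_5)$ occurs $O(1)$ times. By \eqref{VY} and Bernstein's inequality,
\begin{equation}\label{fj}
\|f_j\|_Y\lesssim N_j^{-1/2}a_{N_j},\qquad\|f_j\|_{L^\infty_tL^r_x}\lesssim N_j^{-1/r}a_{N_j}\quad(2\le r\le\infty).
\end{equation}
The same bounds hold for $Q_{<L}f_j$. The factor $\Gamma$ is either a constant, in which case we put $B=1$, or $\Gamma=G^{(4)}(z')$, in which case we put $B=K_4$. In both cases $B\le N_4$.

\emph{Step 2: the factor $\Gamma$.} Extend $z'$ continuously to all times, constant on each side of $I$. From \eqref{ball} we get
\[
\|z'\|_{L^\infty}\lesssim(1+\log B)^{1/2},\qquad\|\partial_x^kz'\|_{L^\infty}\lesssim B^k\ \ (1\le k\le3),\qquad\|\partial_tz'\|_{L^\infty}\lesssim B^3.
\]
The functions $G^{(4)},\dots,G^{(7)}$ have subgaussian growth, so the chain rule gives
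\[
\|\Gamma\|_{L^\infty}+B^{-3}\|\partial_x^3\Gamma\|_{L^\infty}+B^{-3}\|\partial_t\Gamma\|_{L^\infty}\lesssim B^{1/20}.
\]
Let $T_\lambda$ be the multiplier $\chi(n/\lambda)\chi(\tau/\lambda^3)$. For $\lambda\ge1$ it is uniformly bounded on $L^\infty$, and
\[
\|\Gamma-T_\lambda\Gamma\|_{L^\infty}\lesssim\lambda^{-3}(\|\partial_x^3\Gamma\|_{L^\infty}+\|\partial_t\Gamma\|_{L^\infty}).
\]
Put $\Gamma_1=T_B\Gamma$ and $\Gamma_\rho=(T_{\rho B}-T_{\rho B/2})\Gamma$ for $\rho\ge2$. Then $\Gamma=\sum_\rho\Gamma_\rho$, and
\begin{equation}\label{Gam}
\|\Gamma_\rho\|_{L^\infty}\lesssim\rho^{-3}N_4^{1/20},\qquad\operatorname{supp}\widehat{\Gamma_\rho}\subset\{|n|\le\rho N_4,\ |\tau|\le(\rho N_4)^3\}.
\end{equation}
We define $W_\rho$ as the sum of all the terms $w=f_1\cdots f_5\,\Gamma_\rho$. It has the stated supports. Using \eqref{fj} with $r=10$ and summing over the tuples gives $\|W_\rho\|_{L^\infty_tL^2_x}\lesssim\rho^{-3}$.

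\emph{Step 3: the modulation of a term.} Let $(\tau_j,n_j)$ and $(\tau',n')$ be frequencies of $f_j$ and $\Gamma_\rho$, and let $(\tau,n)$ be their sum. Put $\nu=n_3+n_4+n_5+n'$, so that $|\nu|\le4\rho N_3$. Then
\[
\tau-n^3=\sum_{j=1}^5(\tau_j-n_j^3)+(n_3^3+n_4^3+n_5^3+\tau'-\nu^3)-3(n-\nu)(n_1+\nu)(n_2+\nu).
\]
For $|n|\le M$ it follows that, with an absolute constant $C_1$,
\begin{equation}\label{res}
|\tau-n^3|\le\sum_{j=1}^5|\tau_j-n_j^3|+C_1\rho^3N_1N_2(M+N_3).
\end{equation}
Set $\Lambda'=\Lambda/(8C_1\rho^3)$. We split the terms of $Q_{\ge\Lambda M}P_MW_\rho$ into three groups.

\emph{Group 1: $N_1N_2\ge\Lambda'$.} This condition does not involve $M$, so by orthogonality it is enough to bound the sum of these terms in $L^2$. Lemma \ref{tri}, \eqref{fj} and \eqref{Gam} give
\[
\|w\|_{L^2}\lesssim\rho^{-3}(N_1N_2)^{-1/2}a_{N_1}a_{N_2}\,N_3^{-1/8+1/20}.
\]
The sum over $N_5\le N_4\le N_3$ converges. For each fixed value of $N_1N_2$ we have $\sum a_{N_1}a_{N_2}\lesssim1$. The total is therefore $O(\rho^{-3}\Lambda'^{-1/2})=O(\rho^{-3/2}\Lambda^{-1/2})$.

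\emph{Group 2: $N_1N_2<\Lambda'$ and $N_1N_2N_3\ge\Lambda'M$.} Now $N_3>M$. If $P_Mw\ne0$, then $|n_1|\le M+N_2+4\rho N_3$ for some mode $n_1$ of $f_1$, and hence $N_2\le N_1\le12\rho N_2$. By Bernstein's inequality and Lemma \ref{tri},
\begin{align*}
\|P_Mw\|_{L^2}&\lesssim M^{1/2}\|f_1\|_{L^\infty_tL^2_x}\|f_2f_3f_4\|_{L^2}\|f_5\Gamma_\rho\|_{L^\infty}\\
&\lesssim\rho^{-3}\Big(\frac M{N_1N_2N_3}\Big)^{1/2}a_{N_1}a_{N_2}a_{N_3}\,N_4^{-1/8+1/20}.
\end{align*}
The sum over $N_5\le N_4$ converges. Fix $N_1,N_2$ and put $\kappa=\Lambda'/(N_1N_2)$. The sum over $N_3$ is at most a constant times
\[
\rho^{-3}\Lambda'^{-1/2}a_{N_1}a_{N_2}\sum_{N_3\ge\kappa M}(\kappa M/N_3)^{1/2}a_{N_3},
\]
and the last sum is bounded in $\ell^2_M$ by Young's inequality. Since $\sum_{N_2\le N_1\le12\rho N_2}a_{N_1}a_{N_2}\lesssim1+\log\rho$, this group contributes $O(\rho^{-3/2}(1+\log\rho)\Lambda^{-1/2})$ in $\ell^2_M$.

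\emph{Group 3: $N_1N_2<\Lambda'$ and $N_1N_2N_3<\Lambda'M$.} Take $L=\Lambda M/20$. If every $f_j$ is replaced by $Q_{<L}f_j$, the right side of \eqref{res} is at most $\Lambda M/2$, so $Q_{\ge\Lambda M}P_M$ annihilates the product. What remains is a sum of five products. Each contains one factor $Q_{\ge L}f_j$, and its other factors are $\Gamma_\rho$ and either $f_i$ or $Q_{<L}f_i$ for $i\ne j$. We estimate $Q_{\ge L}f_j$ in $L^2_{t,x}$ and the other four blocks in $L^\infty_tL^{16}_x$. Bernstein's inequality from $L^{4/3}_x$ to $L^2_x$ then gives
\[
\|Q_{\ge\Lambda M}P_Mw\|_{L^2}\lesssim\rho^{-3}M^{1/4}(\Lambda M)^{-1/2}N_4^{1/20}\prod_{i=1}^5N_i^{-1/16}.
\]
This is summable over all tuples and over $M$, with total $O(\rho^{-3}\Lambda^{-1/2})$.

Adding the three groups proves \eqref{Wrho}.
\end{proof}

\section{the gauged nonlinearity}\label{sec:gauge}

As in \cite{S,CKSTT}, we remove the mean transport speed. For a weak solution $u$ put
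\begin{equation}\label{gauge}
v(t,x)\coloneqq u(t,x+\varphi(t)),\qquad\varphi(t)\coloneqq\int_0^t\fint F'(u(t'))\,dt' .
\end{equation}
The function $\varphi$ is Lipschitz and $\hat v(t,n)=e^{in\varphi(t)}\hat u(t,n)$. The product rule shows that
\begin{equation}\label{geq}
v_t+v_{xxx}+\partial_x\cM(v)=0,\qquad\cM(v)\coloneqq F(v)-v\fint F'(v),
\end{equation}
with $v(0)=u(0)$. Since $\fint F'(v)=\fint F'(u)$, the shift $\varphi$ can be recovered from $v$. Thus \eqref{gauge} is a bijection between the weak solutions of \eqref{gkdv} and those of \eqref{geq}, the latter being defined as in Definition \ref{weak}. It preserves $\|u(t)\|_{H^{1/2}}$ and continuity in $H^{1/2}$.

We sort the nonlinearity by its highest input frequency:
\[
\cM_K(v)\coloneqq\cM(P_{\le K}v)-\cM(P_{<K}v).
\]
If $v$ is bounded in $H^{1/2}$ on $I$, then Lemma \ref{comp} shows that $\cM(v)=F(0)+\sum_K\cM_K(v)$ in $L^2_x$ at each time, with bounded partial sums. For $I=[a,b]$ let
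\[
\cI h(t)\coloneqq\int_a^tS(t-t')h(t')\,dt',\qquad\text{and put}\quad\omega(y)\coloneqq\min(y,y^{-1/4}).
\]
The seminorm $[\cI h]_J$, for $J\subset I$, does not depend on the lower limit of integration.

\begin{proposition}\label{main}
Suppose that $P_{\le K}u,\,P_{\le K}v\in\cB_A(I)$. Then for every $N$, with $X=X(I)$,
\begin{multline}\label{mainest}
N^{1/2}\big[P_N\cI\partial_x(\cM_K(u)-\cM_K(v))\big]_I\\
\le C_A|I|^{1/3}\,\omega(N/K)\Big(\|P_K(u-v)\|_X+\|P_Kv\|_X\|P_{\le K}(u-v)\|_X\Big).
\end{multline}
\end{proposition}

\begin{proof}
We have $\cM_K(v)=\int_0^1\cM'(v^{K,\theta})[P_Kv]\,d\theta$. The first two derivatives of $\cM$ are
\begin{align*}
\cM'(z)[f]&=f\,(F'(z))^\circ-z\fint fF''(z),\\
\cM''(z)[f,g]&=f\,(gF''(z))^\circ-g\fint fF''(z)-z\fint fgF'''(z).
\end{align*}
Hence $\cM_K(u)-\cM_K(v)$ is the average over $\theta,\lambda\in[0,1]$ of
\[
\cM'(u^{K,\theta})[P_K(u-v)]+\cM''\big(\lambda u^{K,\theta}+(1-\lambda)v^{K,\theta}\big)[P_Kv,(u-v)^{K,\theta}].
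\]
It therefore suffices to consider the two expressions
\[
E_1=f\,(gG(z))^\circ\quad(G=F',F''),\qquad E_2=h\fint fgG(z)\quad(G=F'',F'''),
\]
where $f=P_Kf$, the functions $g,h,z$ have frequencies at most $K$, and $z\in\cB_A(I)$. The choice $g=1$ is allowed. We normalize $\|f\|_{V(I)}=\|g\|_X=\|h\|_X=1$ and show that
\begin{equation}\label{goal}
N^{1/2}[P_N\cI\partial_xE_i]_I\le C_A|I|^{1/3}\omega(N/K)K^{1/2},\qquad i=1,2.
\end{equation}
If $K=1$, then $E_i$ is bounded in $L^\infty_tH^2_x$, and the left side is at most $C_A|I|N^{-1/2}$. So let $K\ge2$.

By duality in $\ell^2L^2$, the seminorm $[\cI E]_I$ is the supremum of $|\int_I\int_\T E\phi|$ over the functions
\[
\phi=\sum_j\one_{[t_{j-1},t_j)}S(t)\phi_j,\qquad\sum_j\|\phi_j\|_{L^2}^2\le1.
\]
These satisfy $\|\phi\|_{V(I)}\le3$. The function $\psi=N^{-1}\partial_xP_N\phi$ has spatial mean zero and obeys the same bound. Thus \eqref{goal} follows once we prove
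\begin{equation}\label{dual}
\Big|\int_I\int_\T\psi E_i\,dx\,dt\Big|\le C_A|I|^{1/3}(NK)^{-1/2}\min\big(1,(K/N)^{5/4}\big).
\end{equation}

For $E_2$ the integral vanishes unless $N\le K$. At each time, $|\int\psi h\,dx|\lesssim N^{-1/2}$, while \eqref{c3} gives $|\fint fgG(z)|\le C_AK^{-1/2}\|f(t)\|_{L^4_x}$. By \eqref{L4}, $\int_I\|f(t)\|_{L^4_x}\,dt\lesssim|I|^{11/12}$. This proves \eqref{dual} for $i=2$.

For $E_1$, extend $\psi$ and $f$ by zero outside $I$ and use Proposition \ref{prod}. The integral of $\psi fW_\rho^\circ$ vanishes unless $N\le14\rho K$. Take $\Lambda=NK/8$ and write $W_\rho^\circ=W^{\rm hi}+\sum_MW_M^{\rm lo}$, where
\[
W^{\rm hi}=\sum_MQ_{\ge\Lambda M}P_MW_\rho^\circ,\qquad W_M^{\rm lo}=Q_{<\Lambda M}P_MW_\rho^\circ .
\]
By \eqref{L4} and \eqref{Wrho},
\[
\Big|\iint\psi fW^{\rm hi}\Big|\le\|\psi\|_{L^4}\|f\|_{L^4}\|W^{\rm hi}\|_{L^2}\le C_A|I|^{1/3}\rho^{-5/4}\Lambda^{-1/2}.
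\]
The interaction with $W_M^{\rm lo}$ is non-resonant. The spatial frequencies $n_0,n_1,n_2$ of $\psi,f,W_M^{\rm lo}$ are nonzero. When they add up to zero,
\[
|n_0^3+n_1^3+n_2^3|=3|n_0n_1n_2|\ge\tfrac38NKM=3\Lambda M .
\]
Consequently $\iint Q_{<\Lambda M}\psi\;Q_{<\Lambda M}f\;W_M^{\rm lo}=0$, and
\[
\iint\psi fW_M^{\rm lo}=\iint Q_{\ge\Lambda M}\psi\;f\;W_M^{\rm lo}+\iint Q_{<\Lambda M}\psi\;Q_{\ge\Lambda M}f\;W_M^{\rm lo}.
\]
We put the factor of high modulation in $L^2$, by \eqref{VY}, and the other two in $L^4$. For these we use \eqref{L4} and
\[
\|W_M^{\rm lo}\|_{L^4}\lesssim M^{1/4}\|W_\rho\|_{L^4_tL^2_x}\le C_AM^{1/4}|I|^{1/4}\rho^{-5/4}.
\]
The result is $C_A|I|^{5/12}\rho^{-5/4}\Lambda^{-1/2}M^{-1/4}$, which is summable in $M$. Summing over $\rho\ge N/(14K)$ gives \eqref{dual} for $i=1$.
\end{proof}

The function $\omega$ is summable over the powers of $2$, and $\cI h$ vanishes at the left endpoint of $I$. Summing \eqref{mainest} over $K$ and using Young's inequality, we obtain
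\begin{equation}\label{lip}
\|\cI\partial_x(\cM(u)-\cM(v))\|_{X(I)}\le C_A|I|^{1/3}\|u-v\|_{X(I)}\qquad\text{for }u,v\in\cB_A(I).
\end{equation}

\section{existence of solutions}\label{sec:exist}

Here we prove Theorem \ref{exist}. By Lemma \ref{comp} there is $C_*$ such that $\|\cM(v)\|_{L^2}\le C_*$ whenever $\|v\|_{H^{1/2}}\le2R$. Let $A=2R+C_*$ and $I=[0,T]$. The set
\[
\mathcal K=\{v\in\cB_A(I):\|v\|_{X(I)}\le2R\}
\]
is complete in the norm of $X(I)$. Define $\Psi v=S(t)u_0-\cI\partial_x\cM(v)$, and choose $T\le1$ so that the constant $C_AT^{1/3}$ in \eqref{lip} is at most $\frac12$.

Since $\|S(t)u_0\|_{X(I)}=\|u_0\|_{H^{1/2}}$ and $\partial_x\cM(0)=0$, we have $\|\Psi v\|_{X(I)}\le2R$ for $v\in\mathcal K$. Furthermore,
\[
\|\partial_tP_N\Psi v\|_{L^2}\le N^3\|P_N\Psi v\|_{L^2}+N\|\cM(v)\|_{L^2}\le AN^{5/2}.
\]
So $\Psi$ maps $\mathcal K$ into itself, and by \eqref{lip} it is a contraction. Its fixed point $v$ solves \eqref{geq}, lies in $C(I,H^{1/2})$, and depends on $u_0$ in a Lipschitz way. Undoing \eqref{gauge} gives a solution $u\in C(I,H^{1/2})$ of \eqref{gkdv}.

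If the data converge in $H^{1/2}$, then the functions $v$ converge in $C(I,H^{1/2})$, and the shifts $\varphi$ converge uniformly by \eqref{c1}. Translation is uniformly continuous on compact subsets of $H^{1/2}$, so the functions $u$ converge in $C(I,H^{1/2})$ as well. \qed

\section{unconditional uniqueness of solutions}\label{sec:unique}

Estimate \eqref{lip} gives uniqueness within $\cB_A(I)$. It remains to show that every weak solution belongs to such a set, although we do not know in advance that its $X(I)$ norm is finite.

\begin{proposition}\label{reg}
For every $R>0$ there are $A_0$ and $\delta_0\in(0,1]$ with the following property. If $v$ is a weak solution of \eqref{geq} on an interval $I$ with $|I|\le\delta_0$, and $\sup_I\|v(t)\|_{H^{1/2}}\le R$, then $v\in\cB_{A_0}(I)$.
\end{proposition}

\begin{proof}
By Lemma \ref{comp}, $\|P_N\cM(v(t))\|_{L^2}\le C_RN^{-3/8}$. The equation then gives, for a constant $R_1\ge R$ that depends only on $R$ and $F$, and for all subintervals $J\subset I$,
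\begin{equation}\label{crude}
\|\partial_tP_Nv\|_{L^2}\le R_1N^{5/2},\qquad N^{1/2}[P_Nv]_J\le R_1|J|N^{9/8}.
\end{equation}
Let $\delta=|I|$. For a dyadic threshold $H$ define
\begin{gather*}
\delta_N\coloneqq\delta\min(1,H/N)^{5/4},\qquad
d_N\coloneqq N^{1/2}\sup\{[P_Nv]_J:J\subset I,\ |J|\le\delta_N\},\\
D(H)\coloneqq\Big(\sum_Nd_N^2\Big)^{1/2}.
\end{gather*}

\emph{Step 1: elementary properties of $D$.} By \eqref{crude}, $d_N\le R_1\delta H^{5/4}N^{-1/8}$. So $D(H)$ is finite for every $H$, and
\begin{equation}\label{start}
D(1)\le3R_1\delta .
\end{equation}
Doubling $H$ multiplies each $\delta_N$ by at most $2^{5/4}<3$. By subadditivity of the seminorm,
\begin{equation}\label{double}
D(2H)\le3D(H).
\end{equation}
Now let $J\subset I$ have length at most $\delta_K$, and let $t_J$ be its left endpoint. For $N\le K$ we have $|J|\le\delta_N$, and hence
\[
N^{1/2}\|P_Nv\|_{V(J)}\le N^{1/2}\|P_Nv(t_J)\|_{L^2}+2d_N .
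\]
We take the $\ell^2$ norm over $N\le K$ and recall the first bound in \eqref{crude}. This gives
\begin{equation}\label{local}
P_{\le K}v\in\cB_A(J)\quad\text{whenever }|J|\le\delta_K,\qquad\text{where }A\coloneqq R_1+2D(H).
\end{equation}

\emph{Step 2: a bootstrap inequality.} We claim that, with $A$ as in \eqref{local} and with a constant independent of $H$,
\begin{equation}\label{boot}
D(H)\le C_A\,\delta^{1/3}.
\end{equation}
By Duhamel's formula, $d_N\le\sum_Kd_{N,K}$, where
\[
d_{N,K}\coloneqq N^{1/2}\sup\{[P_N\cI\partial_x\cM_K(v)]_J:J\subset I,\ |J|\le\delta_N\}.
\]
Apply Proposition \ref{main} to the pair $(v,0)$. In view of \eqref{local}, it yields
\begin{equation}\label{piece}
N^{1/2}[P_N\cI\partial_x\cM_K(v)]_J\le C_A|J|^{1/3}\omega(N/K)\|P_Kv\|_{X(J)}\qquad\text{if }|J|\le\delta_K .
\end{equation}

If $K\le H$, then $\delta_K=\delta$ and we may take $J=I$ in \eqref{piece}. By Young's inequality and \eqref{local},
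\[
\Big\|\sum_{K\le H}d_{N,K}\Big\|_{\ell^2_N}\le C_A\delta^{1/3}\|P_{\le H}v\|_{X(I)}\le C_A\delta^{1/3}.
\]

If $K>H$ and $N>K$, then $\delta_N\le\delta_K$ and \eqref{piece} applies directly. It gives
\[
d_{N,K}\le C_A\delta_K^{1/3}(K/N)^{1/4}=C_A\delta^{1/3}(H/K)^{5/12}(K/N)^{1/4}.
\]

If $K>H$ and $N\le K$, we cut an interval of length at most $\delta_N$ into at most $2\delta_N/\delta_K$ intervals of length at most $\delta_K$, and apply \eqref{piece} on each. Since $\delta_N/\delta_K\le(K/N)^{5/4}$ and $\delta_N\le\delta$,
\[
d_{N,K}\le C_A\frac{\delta_N}{\delta_K}\,\delta_K^{1/3}\,\frac NK
=C_A\Big(\frac{\delta_N}{\delta_K}\Big)^{3/4}\delta_N^{1/4}\delta_K^{1/12}\,\frac NK
\le C_A\delta^{1/3}\Big(\frac HK\Big)^{5/48}\Big(\frac NK\Big)^{1/16}.
\]
The gain $N/K$ in Proposition \ref{main} is what pays for the subdivision here.

The last two bounds are summable over all $N$ and all $K>H$, uniformly in $H$. This proves \eqref{boot}.

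\emph{Step 3: induction on $H$.} Choose $\delta_0\le1$ so that $3R_1\delta_0\le1$ and $C_{R_1+6}\,\delta_0^{1/3}\le1$, with the constant from \eqref{boot}. Then $D(1)\le1$ by \eqref{start}. If $D(H)\le1$, then $D(2H)\le3$ by \eqref{double}, and \eqref{boot} at the threshold $2H$ improves this to $D(2H)\le1$. Hence $D(H)\le1$ for every $H$. Taking $K=H$ and $J=I$ in \eqref{local}, we find $P_{\le H}v\in\cB_{R_1+2}(I)$. Letting $H\to\infty$ proves the proposition with $A_0=R_1+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u_1,u_2$ be weak solutions on $[0,T]$, bounded by $R$ in $H^{1/2}$, and let $v_1,v_2$ be their transforms under \eqref{gauge}. By Proposition \ref{reg}, both $v_j$ belong to $\cB_{A_0}(I)$ for every $I\subset[0,T]$ with $|I|\le\delta_0$. In particular each $v_j$, and hence each $u_j$, is continuous in $H^{1/2}$.

Suppose that $u_1(0)=u_2(0)$. Choose $\delta_1\le\delta_0$ with $C_{A_0}\delta_1^{1/3}\le\frac12$, for the constant in \eqref{lip}. If $|I|\le\delta_1$ and $v_1=v_2$ at the left endpoint of $I$, then Duhamel's formula and \eqref{lip} give
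\[
\|v_1-v_2\|_{X(I)}\le\tfrac12\|v_1-v_2\|_{X(I)}<\infty,
\]
so $v_1=v_2$ on $I$. After finitely many steps, $v_1=v_2$ on $[0,T]$. Since \eqref{gauge} is a bijection, $u_1=u_2$.
\end{proof}

\end{document}
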